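\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Rm}{\mathbb{R}}
\newcommand{\Tm}{\mathbb{T}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{defn}[lem]{Definition}
\def\proof{\noindent{\sc Proof. }}
\def\qed{\mbox{}\hfill{\small\fbox{}}\medskip}
\def\leq{\leqslant}
\def\geq{\geqslant}

\title{Lipschitz laminations in optimal transport\\
under a one-sided curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

Abstract:
Bernard and Buffoni proved that optimal transport for the action of a
Tonelli Lagrangian takes place along a Lipschitz lamination. We replace the
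bounds on second derivatives behind this result by one scalar inequality of
Bochner type, for an auxiliary nonlinear elliptic operator. The holonomy of
the lamination is then bi-Lipschitz with a uniform constant, and the theorem
extends to Lagrangians which are neither continuous nor finite. This covers
uniformly elliptic Lagrangians with Ricci curvature bounded from below, and
the Newtonian potentials of arbitrary moving masses. Optimal maps exist in
the same generality. For potentials, our hypothesis is the weakest possible
one-sided convex condition on the Hessian.
\bigskip

R\'esum\'e:
Le transport optimal associ\'e \`a un lagrangien de Tonelli suit une
lamination lipschitzienne. Nous montrons qu'une seule in\'egalit\'e scalaire
de type Bochner contr\^ole l'holonomie de cette lamination. Le r\'esultat
s'applique aux lagrangiens uniform\'ement elliptiques \`a courbure de Ricci
minor\'ee et aux potentiels newtoniens singuliers.

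\newpage

When mass is moved optimally along the minimizing curves of a Lagrangian,
the trajectories do not cross. Monge saw this for straight lines, and Mather
\cite{Ma} turned it into a Lipschitz estimate. The main theorem of Bernard
and Buffoni \cite{BB} gives the resulting picture for a $C^2$ Tonelli
Lagrangian on a compact manifold: all the interpolations between two
measures are carried by one Lipschitz lamination.

The proof rests on the semi-concavity of the cost, hence on a bound for the
second derivatives of the Lagrangian in all directions. Smoothness plays the
same role in the later work on non-compact manifolds \cite{FF}, on $C^{1,1}$
sub-solutions \cite{Be}, and on non-convex Lagrangians \cite{RZ}. Villani
\cite[Chapter 8]{Vi} weakens it at the price of a H\"older estimate, and
asks whether a lower bound on the sectional curvature can replace it.
Figalli and Mandorino \cite{FM} treat Sobolev potentials, with conclusions
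valid for almost every curve. Some hypothesis is needed, since the
minimizers of $v^2/2+|x|$ branch.

Two known facts suggest that a one-sided bound on a \emph{trace} should
suffice. In celestial mechanics, Marchal \cite{Mar} used the
superharmonicity of the Newtonian potential to exclude collisions. In
Riemannian geometry, Colding and Naber \cite{CN} controlled small balls
along a geodesic by a lower bound on the Ricci curvature, and Deng \cite{De}
extended their work to prove that geodesics of $\mathrm{RCD}(K,N)$ spaces do
not branch. These last proofs use the linear heat flow of the metric and
integrate a Hessian along segments, so they are tied to quadratic
Lagrangians.

We prove that a trace bound does give a Lipschitz lamination, for
time-dependent Lagrangians which may be far from quadratic. Around each
trajectory we build a tube whose volume is almost conserved, and we show
that two such tubes cannot separate quickly. No Hessian is estimated, and
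the elliptic estimates we need hold for measurable coefficients.

Several ingredients have Riemannian ancestors. The mean value estimate for
the excess comes from \cite{CN}, and the exclusion of branching by a count
of volume from \cite{RS,De}. Cut-off functions and Kantorovich potentials
with bounded nonlinear Laplacian were built by Gigli and Mosconi \cite{GM}.
The propagation of Laplacian bounds by the Hopf--Lax formula is used in
\cite{MS}.

\section{Introduction}
We state the hypotheses and the results. Conventions and the classical
elliptic estimates that we use are collected in the appendix.

\subsection{Lagrangian, curvature and cost}
Let $M$ be a compact connected Riemannian manifold without boundary, of
dimension $d$, with normalized volume $dx$, and let $T>0$. A Tonelli
Lagrangian is a $C^2$ function $L(x,v,t)$ on $TM\times[0,T]$ which is
superlinear in $v$, has positive definite Hessian $\partial^2_vL$, and has a
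complete Euler--Lagrange flow. This is the class considered in \cite{BB}.
Its Hamiltonian $H$ defines the equation
\begin{equation}\tag{$HJ$}
\partial_tf+H(x,df,t)=0 .
\end{equation}

Let $K\geq1$. We call a smooth Tonelli Lagrangian \emph{$K$-regular} if
there exist a smooth probability measure $\mm$ with
$K^{-1}dx\leq\mm\leq K\,dx$, and a smooth map $B(x,p,t)\in T_xM$ on
$T^*M\times[0,T]$, with the following properties. Divergences are taken with
respect to $\mm$.

\noindent\textbf{size}
We have $L\geq|v|^2/K$, and $\int_ML(x,0,t)\,dx\leq K$ for each $t$.

\noindent\textbf{ellipticity}
The map $\partial_pB$ is symmetric with eigenvalues in $[1/K,K]$, and
$|B(x,0,t)|\leq K$. The function $|\partial_xB|/(1+|p|)$ is bounded, by a
constant which plays no role in the estimates.

\noindent\textbf{curvature}
For each smooth local solution $f$ of $(HJ)$, the vectorfield
$Y=\partial_pH(x,df,t)$ and the function $\theta=\dv B(x,df,t)$ satisfy
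\begin{equation}\label{curv}
\partial_t\theta+d\theta(Y)+\frac{\theta^2+(\dv Y)^2}{K}\leq K\,L(x,Y,t).
\end{equation}

Adding a constant to $L$ does not affect the transport problem, so a right
hand side $K(1+L)$ would give the same theory.

\begin{defn}
A function $L:TM\times[0,T]\to[0,\infty]$ is $K$-admissible if it is the
pointwise limit of a non-decreasing sequence of $K$-regular Lagrangians
$L_n$. It is admissible if this holds for some $K$.
\end{defn}

The objects $\mm_n$ and $B_n$ attached to $L_n$ need not converge, and $L$
need not have an Euler--Lagrange flow. We set
$A_s^t(\gamma)=\int_s^tL(\gamma,\dot\gamma,\sigma)\,d\sigma$ for absolutely
continuous curves, and $A_s^t=\infty$ for other continuous curves. The cost
$c_s^t(x,y)\in[0,\infty]$ is the least action of a curve from $x$ to $y$.
We denote by $C_s^t(\mu,\nu)$ the least value of $\int c_s^t\,d\eta$ among
the transport plans $\eta$ from $\mu$ to $\nu$.

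\subsection{Two families of examples}
The first natural choice is $B=\partial_pH$. Then $\theta=\dv Y$, and
(\ref{curv}) is a lower bound on the Ricci curvature. For autonomous
systems, it follows by the Bochner formula of \cite{Oh} from the inequality
$\mathrm{Ric}_N\geq-KL$, $N\leq K/2$, for the weighted Ricci curvature of
$H$. The Hessian $\partial_v^2L$ may vary with $v$ in any way between $1/K$
and $K$.

The second choice is the vector $B(x,p,t)$ dual to $p$, so that
$\theta=\Delta f$. Here the metric of $M$ need not be related to $L$. Write
$\Delta_xL$ for the trace of $\partial_x^2L$. For a lower semi-continuous
function $W\geq0$, the inequality $\Delta W\leq K_0$ will mean that
$e^{s\Delta}W\leq W+K_0s$ everywhere, for all $s>0$.

\begin{prop}\label{pot}
Let $L_0$ be a $C^2$ Lagrangian such that $\partial_tL_0/L_0$ is bounded and
\begin{gather*}
L_0\geq(1+|v|^2)/K_0,\qquad L_0(x,0,t)\leq K_0,\qquad
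1/K_0\leq\partial_v^2L_0\leq K_0,\\
|\partial_vL_0|+|\partial_x\partial_vL_0|\leq K_0(1+|v|),\qquad
\Delta_xL_0\leq K_0L_0 .
\end{gather*}
Let $W:M\times[0,T]\to[0,\infty]$ be lower semi-continuous, with
$\int W_t\,dx\leq K_0$ and $\Delta W_t\leq K_0$ for each $t$. Then $L_0+W$
is $K$-admissible, where $K$ depends only on $K_0$ and $M$.
\end{prop}

For instance, let $G\geq0$ be a Green function of $M$ and let $\sigma_t$ be
any weakly continuous family of finite non-negative measures. The attracting
Newtonian potential $W_t=\int G(\cdot,y)\,d\sigma_t(y)$ is allowed, although
it may be infinite on a dense set. So is the potential
$\sum_{i<j}m_im_jG(x_i,x_j)$ of $N$ bodies in $\Tm^3$.

Every Tonelli Lagrangian can be changed for large velocities, without
changing its minimizing curves on $[0,T]$, so as to be affine in $|v|^2$
outside a compact set, see \cite{AF}. After the addition of a constant, it
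is then a possible $L_0$. Our setting therefore contains that of \cite{BB}.

\subsection{Interpolations}
As in \cite{BB}, an interpolation is a family $\mu_t$, $t\in[0,T]$, of
probability measures such that
$C_{t_1}^{t_3}(\mu_{t_1},\mu_{t_3})=C_{t_1}^{t_2}(\mu_{t_1},\mu_{t_2})
+C_{t_2}^{t_3}(\mu_{t_2},\mu_{t_3})$ whenever $t_1<t_2<t_3$.
\medskip

\noindent\textbf{Theorem A.}
\begin{itshape}
Let $L$ be admissible and let $C_0^T(\mu_0,\mu_T)<\infty$. Interpolations
between $\mu_0$ and $\mu_T$ exist, and a single Lipschitz lamination carries
all of them:

\noindent\textbf{\emph{Lagrangian description:}}
There is a $\sigma$-compact family $\mF\subset C([0,T],M)$ of minimizing
curves such that, for every interpolation, $\mu_t$ is concentrated on
$\mT_t=\{\gamma(t),\gamma\in\mF\}$. Two distinct curves of $\mF$ never meet
at a time $t\in\,]0,T[$.

\noindent\textbf{\emph{Holonomy:}}
For $s,t\in\,]0,T[$, the map $\Psi_s^t:\mT_s\to\mT_t$,
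$\gamma(s)\mapsto\gamma(t)$, is bi-Lipschitz, and
$(\Psi_s^t)_\sharp\mu_s=\mu_t$.

\noindent\textbf{\emph{Uniqueness:}}
For $0<s<t<T$, there is no optimal plan from $\mu_s$ to $\mu_t$ other than
$(Id\times\Psi_s^t)_\sharp\mu_s$.
\end{itshape}
\medskip

\noindent\textbf{Addendum.}
\begin{itshape}
If $L$ is $K$-admissible and $s,t\in[\epsilon,T-\epsilon]$, then $\Psi_s^t$
is $(T/\epsilon)^C$-Lipschitz, where $C$ depends only on $K$, $T$ and $M$.
\end{itshape}
\medskip

For a Tonelli Lagrangian, the velocity of an extremal of bounded speed is a
Lipschitz function of its positions at two fixed nearby times. Theorem A
thus gives back the Lipschitz vectorfield of \cite{BB}. In general, the
holonomy is the right object to estimate. Indeed, a diffeomorphism of $M$
changes $K$ by an amount which depends only on its bi-Lipschitz constant, so
$K$ cannot control any modulus of continuity of the velocities. We do not
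try to optimize the exponent $C$.

\subsection{Case of an absolutely continuous initial measure}
\noindent\textbf{Theorem B.}
\begin{itshape}
In the situation of Theorem A, Lebesgue almost every point is the origin of
at most one curve of $\mF$. If $\mu_0$ is absolutely continuous, then the
interpolation is unique and $\mu_t$ is absolutely continuous for $t<T$.
Moreover, for each $t\in\,]0,T]$, the optimal plan from $\mu_0$ to $\mu_t$
is then unique and induced by a Borel map.
\end{itshape}

\subsection{Case of a superharmonic potential}
For the second family of examples, the vectorfield and the sub-solution of
\cite{BB} also survive.
\medskip

\noindent\textbf{Theorem C.}
\begin{itshape}
If $L=L_0+W$ is as in Proposition \ref{pot}, the following can be added to
Theorem A.

\noindent\textbf{\emph{Hamilton-Jacobi equation:}}
There is a function $w$ on $M\times]0,T[$, continuous together with its
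spatial differential $dw$, such that
$$w(\gamma(t),t)-w(\gamma(s),s)\leq A_s^t(\gamma),\qquad0<s<t<T,$$
for all curves, with equality for those of $\mF$. Its Laplacian $\Delta w$
is bounded on $M\times[\epsilon,T-\epsilon]$.

\noindent\textbf{\emph{Eulerian description:}}
On $]0,T[$, the curves of $\mF$ are integral curves of the continuous
vectorfield $X$ defined by $\partial_vL_0(x,X,t)=dw$. On
$M\times[\epsilon,T-\epsilon]$, this vectorfield is bounded and has modulus
of continuity $O(r\log(1/r))$ in $x$.

\noindent These bounds depend only on $K_0$, $T$, $M$ and $\epsilon$.
\end{itshape}
\medskip

The logarithm cannot be removed, although the holonomy is Lipschitz
(Proposition \ref{log}). Nor can the trace bound on $W$ be replaced by a
weaker one-sided convex condition on the Hessian (Proposition \ref{nec}).

Section \ref{direct} recalls the variational problem on curves. The main
estimate is proved in section \ref{HJ}. Theorems A, B and C are deduced in
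sections \ref{opt}, \ref{AC} and \ref{super}.

\section{The direct variational problem}\label{direct}
Let $L=\lim L_n$ be admissible, with $C_0^T(\mu_0,\mu_T)<\infty$. A
\emph{path measure} is a probability $\Pi$ on $C([0,T],M)$ under which
$\gamma(0)$ and $\gamma(T)$ have laws $\mu_0$ and $\mu_T$. It is optimal if
$\int A_0^T\,d\Pi=C_0^T(\mu_0,\mu_T)$. The next lemma is standard, compare
\cite[Chapter 7]{Vi}.

\begin{lem}\label{paths}
Optimal path measures exist, and their time marginals are interpolations.
Conversely, given an interpolation and times $0\leq s<t\leq T$, each optimal
plan from $\mu_s$ to $\mu_t$ is the law of $(\gamma(s),\gamma(t))$ under
some optimal path measure. The optimal values of the transport problems for
$L_n$ increase to $C_0^T(\mu_0,\mu_T)$.
\end{lem}

\proof
The action of $L$ is the supremum of the actions of the $L_n$. It is thus
lower semi-continuous, and its sublevel sets are compact because
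$L\geq|v|^2/K$. Hence the costs are attained and lower semi-continuous, and
optimal plans exist. A measurable selection of minimizing curves lifts each
plan of finite cost to a measure on curves whose mean action is that cost.
Measures on curves over adjacent intervals can be glued along a common
marginal. This gives the triangle inequality for the $C_s^t$, and the second
assertion. By the triangle inequality, the restrictions of an optimal path
measure to subintervals are optimal, so its marginals form an interpolation.

Finally, optimal path measures $\Pi_n$ for $L_n$ form a tight sequence. For
each $j$, the mean $L_j$-action of a limit point is at most the limit of the
optimal values. We conclude by letting $j\to\infty$.
\qed

\section{Hamilton-Jacobi equation}\label{HJ}
In this section $L$ is $K$-regular. For a Lipschitz function $g$ on $M$,
considered at a time $t$, we define the distribution
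$$\mN g=\dv B(x,dg,t)-Kg .$$
Differences satisfy a linear equation:
\begin{equation}\label{lin}
\mN g-\mN h=\dv\big(S\,d(g-h)\big)-K(g-h),\qquad
S=\int_0^1\partial_pB\big(x,dh+\sigma\,d(g-h),t\big)\,d\sigma .
\end{equation}
The field $S$ is measurable and symmetric, with eigenvalues in $[1/K,K]$, so
the estimates (E1) and (E2) of the appendix apply.

\subsection{Viscosity solutions with smooth data}
A \emph{forward solution} is a function
$f(x,t)=\min_y\big(f_{t_*}(y)+c_{t_*}^t(y,x)\big)$ on $M\times[t_*,T]$,
where $f_{t_*}$ is smooth. A \emph{backward solution} is a function
$h(x,t)=\max_y\big(h_{t_*}(y)-c_t^{t_*}(x,y)\big)$ on $M\times[0,t_*]$,
where $h_{t_*}$ is smooth. The Lagrangian $L(x,-v,T-t)$ is $K$-regular, with
the map $-B(x,-p,T-t)$, and $-h(x,T-t)$ is one of its forward solutions.
Each statement on forward solutions therefore has a backward version, in
which $\mN$ changes sign.

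We recall some classical facts, see \cite[Chapter 6]{CS}. The functions
$f_t$ are semi-concave. For $t>t_*$, let $\Omega_t$ be the set of points of
differentiability of $f_t$ which are regular values of the characteristic
map from time $t_*$ to time $t$. This set is open, and it has full measure
by Sard's theorem. For $x\in\Omega_t$, a single curve $\gamma$ realizes
$f(x,t)$. The function $f$ is a smooth solution of $(HJ)$ near the graph of
$\gamma$, and $\gamma$ is an integral curve of $Y=\partial_pH(x,df,t)$.

Since $f_t$ is semi-concave and $\partial_pB>0$, smoothing in charts shows
that the distribution $\mN f_t$ is bounded from above. It is therefore a
measure, which is non-positive on the null set $M-\Omega_t$. To prove an
inequality $\mN f_t\leq k$, it is enough to check it on $\Omega_t$.

\begin{lem}\label{riccati}
Let $f$ be a forward solution and $t_*\leq t_0<t_1\leq T$. For
$x\in\Omega_{t_1}$, let $\Phi(x)$ be the position at time $t_0$ of the curve
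which realizes $f(x,t_1)$.
\begin{enumerate}
\item We have $\mN\big(f_{t_1}-\min f_{t_0}+1/(t_1-t_0)\big)\leq0$.
\item If $\mN f_{t_0}\leq k$, then $\nu=k-\mN f_{t_1}$ is a non-negative
measure.
\item In this case, let $\rho,\psi\geq0$ be bounded Borel functions such
that $\psi\circ\Phi\geq\rho$ on $\Omega_{t_1}$ and
$\int\rho\,d\nu\leq\ell\int\rho\,d\mm$. Then
$$\int\psi\,d\mm\geq e^{-\sqrt{K\ell(t_1-t_0)}}\int\rho\,d\mm .$$
\end{enumerate}
\end{lem}

\proof
Fix $x\in\Omega_{t_1}$ and differentiate along its curve, on which
$\dot f=L$. With $\eta=(t-t_0)/(t_1-t_0)$, inequality (\ref{curv}) gives
$$\frac d{dt}(\eta^2\theta)\leq2\eta\dot\eta\theta-\eta^2\theta^2/K+KL
\leq K\dot\eta^2+KL .$$
Hence $\theta(x,t_1)\leq K/(t_1-t_0)+K(f(x,t_1)-\min f_{t_0})$, which is the
first point.

Inequality (\ref{curv}) also shows that the derivative of $\mN f=\theta-Kf$
is at most $-(\dv Y)^2/K$. Consequently
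$$\int_{t_0}^{t_1}(\dv Y)^2dt\leq K\big(k-\mN f_{t_1}(x)\big)=K\nu(x),$$
which proves the second point.

The map $\Phi$ is given by the flow of $Y$. It is smooth and injective on
$\Omega_{t_1}$, and its Jacobian with respect to $\mm$ is
$$J(x)=\exp\Big(-\int_{t_0}^{t_1}\dv Y\,dt\Big)
\geq e^{-\sqrt{K(t_1-t_0)\nu(x)}} .$$
We have $\int\psi\,d\mm\geq\int\rho J\,d\mm$. The third point follows from
Jensen's inequality for the decreasing convex function $e^{-\sqrt z}$.
\qed

The next estimate will allow us to deal with unbounded costs.

\begin{lem}\label{apriori}
After the addition of a constant, each forward solution satisfies
$$|\min f_t|+\|f_t\|_{L^1}\leq\frac C{t-t_*},\qquad
\mN f_t\leq\frac C{t-t_*},\qquad t_*<t\leq T .$$
\end{lem}

\proof
We count time from $t_*$. Set $m(t)=\min f_t$, which is non-decreasing, and
$\omega(t)=\int f_t\,dx-m(t)\geq0$. Comparison with constant curves gives
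$\int f_t\,dx\leq\int f_{t_0}dx+KT$ for $t_0<t$, that is,
\begin{equation}\label{minima}
m(t)-m(t_0)\leq KT+\omega(t_0)-\omega(t).
\end{equation}
We apply (E1) on the whole of $M$, with $Z=B(x,0,t)$, to the positive
function of Lemma \ref{riccati}.1. This gives
$\omega(t)\leq C_1(m(t)-m(t_0))+C/(t-t_0)$. In view of (\ref{minima}),
$$\omega(t)\leq q\,\omega(t_0)+\frac C{t-t_0},\qquad q=\frac{C_1}{1+C_1}<1.$$
Take $t_0=\sqrt q\,t$. The finite number $\sigma=\sup t\,\omega(t)$ satisfies
$\sigma\leq\sqrt q\,\sigma+C$, hence $\omega(t)\leq C/t$. If we normalize
$m(T)=0$, then (\ref{minima}) gives $|m(t)|\leq C/t$, and the first estimate
follows. The second is Lemma \ref{riccati}.1 with $t_0=t/2$.
\qed

\subsection{Dual pairs and cut-off functions}
We call \emph{dual pair} a pair of smooth functions $(\phi_0,\phi_1)$ such
that the minimum of $c_0^T(x,y)+\phi_0(x)-\phi_1(y)$ belongs to $]0,1]$. By
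Kantorovich duality and uniform approximation, $C_0^T(\mu_0,\mu_T)$ is the
supremum of $\int\phi_1d\mu_T-\int\phi_0d\mu_0$ over dual pairs.

Fix a dual pair. Let $u$ be the forward solution with $u_0=\phi_0$, and
$\breve u$ the backward solution with $\breve u_T=\phi_1$. Then
$\min(u_t-\breve u_t)\in\,]0,1]$ for each $t$. The \emph{defect} of a curve is
$$\delta(\gamma)=A_0^T(\gamma)+\phi_0(\gamma(0))-\phi_1(\gamma(T))>0,$$
and the definitions of $u$ and $\breve u$ imply that
\begin{equation}\label{defect}
u(\gamma(t_0),t_0)+A_{t_0}^{t_1}(\gamma)-\breve u(\gamma(t_1),t_1)
\leq\delta(\gamma),\qquad t_0\leq t_1 .
\end{equation}

We add the same constant to $\phi_0$ and $\phi_1$, so that $u$ satisfies
Lemma \ref{apriori}. The backward version of that lemma holds for
$\breve u-m$, for some constant $m$. At time $T/2$, the inequalities
$\int\breve u\leq\int u$ and $\min u\leq\max\breve u+1$ give $|m|\leq C$.
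Hence, with $k=C/\epsilon$,
\begin{equation}\label{bounds}
\|u_t\|_{L^1}+\|\breve u_t\|_{L^1}\leq k,\qquad\mN u_t\leq k,\qquad
\mN\breve u_t\geq-k\qquad\text{for }t\in[\epsilon,T-\epsilon].
\end{equation}

\begin{lem}\label{cutoff}
Let $t\in[\epsilon,T-\epsilon]$, $z\in M$, $0<r\leq\operatorname{diam}M$,
$0<\alpha\leq1$ and $\lambda=kr^2$. There is a smooth function $h\leq u_t$
such that $h\leq u_t-\lambda$ on $\{\dist(\cdot,z)\geq r\}$, and
$$h(z)\geq\breve u_t(z)-C\alpha\lambda,\qquad\mN h\geq-Ck/\alpha .$$
\end{lem}

\proof
Set $s=\alpha^2r^2$ and $\psi=\lambda\min(1,\dist(\cdot,z)/r)$. Let $Rg$ be
the solution $w$ of $w-s\mN w=g$, see (E3). By (\ref{bounds}) and the
comparison principle,
$$\breve u_t-ks\leq R\breve u_t\leq Ru_t\leq u_t+ks .$$
Let $w=R(\breve u_t-\psi)$. By (\ref{lin}), the difference
$\chi=R\breve u_t-w$ solves $\chi-s(\dv(S\,d\chi)-K\chi)=\psi$, so
$|\chi-\psi|\leq C\alpha\lambda$ by (E2). Since $ks=\alpha^2\lambda$, we get
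$$\breve u_t-\psi-\varepsilon\leq w\leq u_t-\psi+\varepsilon,\qquad
\varepsilon=C\alpha\lambda .$$
In particular
$\mN w=(w-\breve u_t+\psi)/s\geq-\varepsilon/s=-Ck/\alpha$. Any smooth
function close enough to $w-2\varepsilon$ in the $C^2$ topology is suitable.
\qed

\subsection{The shortening estimate}
\begin{thm}\label{short}
For each dual pair, all curves $\gamma_1,\gamma_2$, and all
$t_0,t_1\in[\epsilon,T-\epsilon]$, we have
$$\dist(\gamma_1(t_1),\gamma_2(t_1))\leq(T/\epsilon)^C
\Big(\dist(\gamma_1(t_0),\gamma_2(t_0))
+\sqrt{\delta(\gamma_1)+\delta(\gamma_2)}\Big).$$
\end{thm}

\proof
It suffices to prove the inequality with a factor $C$ when
$|t_1-t_0|\leq c\epsilon$. Indeed, $[\epsilon,T-\epsilon]$ is the union of at
most $C\log(T/\epsilon)$ intervals, each shorter than $c$ times its distance
to $\{0,T\}$. By time reversal, we may assume that $t_0<t_1$.

Let $2r=\dist(\gamma_1(t_1),\gamma_2(t_1))>0$ and $\lambda=kr^2$. Suppose that
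\begin{equation}\label{absurd}
\dist(\gamma_1(t_0),\gamma_2(t_0))\leq\alpha r,\qquad
\delta(\gamma_1)+\delta(\gamma_2)\leq\alpha\lambda .
\end{equation}
We have to find constants $\alpha$ and $c$ for which this is impossible.

For $i=1,2$, let $h^i$ be the backward solution whose value at time $t_1$ is
given by Lemma \ref{cutoff} with $z=\gamma_i(t_1)$. By Lemma
\ref{riccati}.2, we have $\mN h^i_t\geq-k'$ for $t\leq t_1$, where
$k'=Ck/\alpha\geq k$. Set
$$e^i=u-h^i,\qquad\rho^i=\max(0,1-e^i/\lambda).$$
The function $e^i$ is non-negative at time $t_1$, hence also before, because
$u_{t_1}(y)-c_t^{t_1}(x,y)\leq u_t(x)$. We think of $\rho^i$ as a tube around
$\gamma_i$.

\emph{At time $t_1$, the tubes are disjoint.}
The function $\rho^i_{t_1}$ vanishes outside the open ball of radius $r$
centered at $\gamma_i(t_1)$. Therefore
$$\rho^1_{t_1}+\rho^2_{t_1}=\max(\rho^1_{t_1},\rho^2_{t_1}),\qquad
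V:=\int(\rho^1_{t_1}+\rho^2_{t_1})\,d\mm\leq Cr^d .$$

\emph{At time $t_0$, they overlap.}
We have
$h^i(\gamma_i(t_0),t_0)\geq h^i(\gamma_i(t_1),t_1)-A_{t_0}^{t_1}(\gamma_i)$.
With Lemma \ref{cutoff}, (\ref{defect}) and (\ref{absurd}), this gives
$e^i(\gamma_i(t_0),t_0)\leq C\alpha\lambda$. The closed ball $D$ of radius
$\alpha r$ centered at $\gamma_1(t_0)$ contains both points $\gamma_i(t_0)$.
By (\ref{lin}) and (E1),
$$\frac1{\mm(D)}\int_De^i_{t_0}\,d\mm\leq C(\alpha\lambda+k'\alpha^2r^2)
\leq C\alpha\lambda .$$
We now fix $\alpha$ so that the right hand side is at most $\lambda/4$. Since
$\min(\rho^1,\rho^2)\geq1-(e^1+e^2)/\lambda$, we obtain
\begin{equation}\label{overlap}
\int\min(\rho^1_{t_0},\rho^2_{t_0})\,d\mm\geq\mm(D)/2\geq r^d/C .
\end{equation}

\emph{The volumes are almost conserved.}
Let $t\in[t_0,t_1]$. Since $\rho^i$ is a non-increasing function of $e^i$,
formula (\ref{lin}) gives
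$$\int\rho^i_t\,d(\mN h^i_t-\mN u_t)
=\int\big(d\rho^i_t\cdot S\,de^i_t+K\rho^i_te^i_t\big)\,d\mm
\leq K\lambda\int\rho^i_t\,d\mm .$$
The measures $k'-\mN u_t$ and $k'+\mN h^i_t$ are both non-negative. So the
integral of $\rho_t^i$ against each of them is at most
$\ell\int\rho^i_t\,d\mm$, where $\ell=2k'+K\lambda\leq C/\epsilon$. Set
$\beta=\sqrt{K\ell(t_1-t_0)}$.

Let $\Phi$ be the map of Lemma \ref{riccati} for $u$. Then
$$u_{t_0}(\Phi(x))=u_{t_1}(x)-c_{t_0}^{t_1}(\Phi(x),x),\qquad
h^i_{t_0}(\Phi(x))\geq h^i_{t_1}(x)-c_{t_0}^{t_1}(\Phi(x),x),$$
so that $\rho^i_{t_0}\circ\Phi\geq\rho^i_{t_1}$ for both values of $i$. Lemma
\ref{riccati}.3, applied to $\rho=\rho^1_{t_1}+\rho^2_{t_1}$, yields
$$\int\max(\rho^1_{t_0},\rho^2_{t_0})\,d\mm\geq e^{-\beta}V .$$
Let $\Phi^i$ be the corresponding map for the backward solution $h^i$, which
goes from time $t_0$ to time $t_1$. In the same way,
$\rho^i_{t_1}\circ\Phi^i\geq\rho^i_{t_0}$. The backward version of the lemma
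yields $\int\rho^i_{t_0}d\mm\leq e^\beta\int\rho^i_{t_1}d\mm$. We add these
two inequalities and subtract the previous one:
$$\int\min(\rho^1_{t_0},\rho^2_{t_0})\,d\mm\leq(e^\beta-e^{-\beta})V
\leq C(e^\beta-e^{-\beta})\,r^d .$$
As $\beta\leq C\sqrt{(t_1-t_0)/\epsilon}$, this contradicts (\ref{overlap})
when $t_1-t_0\leq c\epsilon$ and $c$ is small.
\qed

\section{Optimal objects of the direct problem}\label{opt}
We prove Theorem A and its Addendum. Let $L=\lim L_n$ be $K$-admissible. By
Lemma \ref{paths}, after passing to a subsequence, we can choose dual pairs
$(\phi_0^n,\phi_1^n)$ for $L_n$ such that
$$\int\phi_1^n\,d\mu_T-\int\phi_0^n\,d\mu_0\geq C_0^T(\mu_0,\mu_T)-4^{-n}.$$
Using the action of $L$, define
$$\delta_n(\gamma)=A_0^T(\gamma)+\phi_0^n(\gamma(0))-\phi_1^n(\gamma(T)).$$
This number bounds from above the defect of $\gamma$ for $L_n$. The sets
$$\mF_j=\{\gamma:\ \delta_n(\gamma)\leq j2^{-n}\text{ for all }n\}$$
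are compact, and we put $\mF=\bigcup_j\mF_j$. The curves of $\mF$ are
minimizing, because
$A_0^T(\gamma)-c_0^T(\gamma(0),\gamma(T))\leq\delta_n(\gamma)$. An optimal
path measure $\Pi$ satisfies $\int\delta_n\,d\Pi\leq4^{-n}$. Hence
$\sum2^n\delta_n$ is finite almost everywhere, and \emph{every optimal path
measure is concentrated on $\mF$}.

We apply Theorem \ref{short} to $L_n$ and to two curves of $\mF$, and let
$n\to\infty$. For $s,t\in[\epsilon,T-\epsilon]$, we get
$$\dist(\gamma_1(t),\gamma_2(t))\leq(T/\epsilon)^C
\dist(\gamma_1(s),\gamma_2(s)).$$
So two curves of $\mF$ which meet at an interior time coincide. The maps
$\Psi_s^t$ are well defined and satisfy the Addendum. By Lemma \ref{paths},
interpolations exist, and each optimal plan between two measures
$\mu_s,\mu_t$ of an interpolation is concentrated on
$\{(\gamma(s),\gamma(t)),\gamma\in\mF\}$. This proves the remaining
statements.
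\qed

\section{Absolute continuity}\label{AC}
We deduce Theorem B from a measure contraction estimate, following
\cite{CH} for the existence of the map and \cite{FJ} for absolute
continuity. Along a subsequence, the densities of the measures $\mm_n$
converge weakly-$*$ in $L^\infty$. The limit measure $\mm$ is comparable to
$dx$, and $\mm_n(E)\to\mm(E)$ for each Borel set $E$. For a set $\mG$ of
curves, we write $\mG_t=\{\gamma(t),\gamma\in\mG\}$.

\begin{lem}\label{contraction}
If $\mG\subset\mF_j$ is compact, $\mm(\mG_0)>0$ and $0<t<T$, then
$$\mm(\mG_t)\geq\mm(\mG_0)\exp\Big(-C\sqrt{\frac t{(T-t)\,\mm(\mG_0)}}\Big).$$
\end{lem}

\proof
We work with $L_n$ and its dual pair. Let $t_1=(t+T)/2$, and let $h$ be a
backward solution on $[0,t_1]$ such that
$$|h_{t_1}-\breve u_{t_1}+\dist(\cdot,\mG_{t_1})|\leq2^{-n}.$$
Take $\gamma\in\mG$ and $x=\gamma(0)$. Let $\gamma'$ be a curve which
realizes $h(x,0)$ on $[0,t_1]$, and then $\breve u(\gamma'(t_1),t_1)$ on
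$[t_1,T]$. Using $\gamma$ as a competitor for $h(x,0)$, we find
$$\delta(\gamma')+\dist(\gamma'(t_1),\mG_{t_1})\leq\delta(\gamma)+2^{1-n}
\leq(j+2)2^{-n}.$$
Let $U$ be an open neighborhood of $\mG_t$. We apply Theorem \ref{short} to
$\gamma'$ and to a curve of $\mG$ closest to it at time $t_1$. It shows that
$\gamma'(t)\in U$ for large $n$, uniformly in $x\in\mG_0$.

By Lemma \ref{apriori}, after the addition of a constant to $h$, we have
$\mN h_t\geq-k$ and $\|h_0\|_{L^1}\leq k$ with $k=C/(T-t)$. The non-negative
measure $k+\mN h_0$ has total mass $k-K\int h_0\,d\mm_n\leq C/(T-t)$. The
backward version of Lemma \ref{riccati}.3 on $[0,t]$, with $\rho=1_{\mG_0}$
and $\psi=1_U$, gives
$$\mm_n(U)\geq\mm_n(\mG_0)
\exp\Big(-C\sqrt{\frac t{(T-t)\,\mm_n(\mG_0)}}\Big).$$
We let $n\to\infty$, and then let $U$ decrease to $\mG_t$.
\qed

\noindent\textsc{Proof of Theorem B. }
Fix $j$ and two disjoint closed balls $D^1,D^2$. Let $E$ be the compact set
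of points which are, for both $i=1$ and $i=2$, the origin of a curve of
$\mF_j$ with $\gamma(T/2)\in D^i$. Let $\mG^i$ be the compact set of these
curves with origin in $E$. For $0<t<T$, the sets $\mG^1_t$ and $\mG^2_t$ are
disjoint. For small $t$, they lie in any given neighborhood of $E$. If
$\mm(E)>0$, Lemma \ref{contraction} then gives $2\mm(E)\leq\mm(E)$ as
$t\to0$, which is absurd. Distinct curves of $\mF$ differ at time $T/2$, so
countably many null sets $E$ cover the points from which two such curves
start.

Outside these sets, the curve of $\mF$ starting from $x\in\mT_0$ is a Borel
function of $x$, since the $\mF_j$ are compact. If $\mu_0$ is absolutely
continuous, the only possible optimal path measure is the image of $\mu_0$
by this function. By Lemma \ref{paths}, the interpolation and the optimal
plans from $\mu_0$ to $\mu_t$ are unique, and these plans are induced by
maps.

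Finally, let $0<t<T$ and let $Z$ be compact with $\mu_t(Z)>0$. For large $j$,
the set $\mG=\{\gamma\in\mF_j:\gamma(t)\in Z\}$ satisfies $\mu_0(\mG_0)>0$.
Then $\mm(\mG_0)>0$, and $\mm(Z)>0$ by Lemma \ref{contraction}.
\qed

\section{Superharmonic potentials}\label{super}
\subsection{Admissibility}
We prove Proposition \ref{pot}. The functions
$$W'_n(x,t)=\inf_{t'\in[0,T]}\big(e^{\Delta/n}W_{t'}(x)-K_0/n+n|t-t'|\big)$$
are Lipschitz, non-decreasing in $n$, and satisfy $\Delta W'_n\leq K_0$ and
$-K_0/n\leq W'_n\leq W$. By Fatou's lemma, $e^{s\Delta}W_t(x)$ is lower
semi-continuous in $t$. Hence $\lim W'_n\geq e^{s\Delta}W-K_0s$ for each
$s>0$. Letting $s\to0$, we get $\lim W'_n=W$ by lower semi-continuity in $x$.

Using the heat flow in $x$ and a convolution in $t$, choose a smooth $W_n$
within $2^{-n}$ of $W'_n-3\cdot2^{-n}$, with $\Delta W_n\leq K_0$. Choose also
a smooth $L_{0,n}$ which is uniformly within $2^{-n}$ of $L_0-3\cdot2^{-n}$,
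together with its derivatives up to order two. Then $L_n=L_{0,n}+W_n$
increases to $L_0+W$. For large $n$, it is a Tonelli Lagrangian: the flow is
complete because $|\partial_tL_n|\leq C_n(1+|v|^2)$ controls the growth of
the energy. Moreover $1+|v|^2\leq CL_n$ and $\Delta_xL_n\leq CL_n$.

Let $H$ be the Hamiltonian of $L_n$. At corresponding points $p$ and $v$, the
formulas for the Legendre transform give
$$1/C\leq\partial_p^2H\leq C,\qquad
|p|+|\partial_x\partial_pH|\leq C(1+|v|),\qquad
\Delta_xH\geq-\Delta_xL_n .$$
For a smooth function $f$ and $Y=\partial_pH(x,df,t)$, we compute in an
orthonormal frame:
\begin{align}
\Delta[H(x,df,t)]-d\Delta f(Y)
&=\sum_i\partial_p^2H(\nabla_idf,\nabla_idf)
+2\sum_i\partial_{x_i}\partial_pH\cdot\nabla_idf\notag\\
&\quad+\Delta_xH+\mathrm{Ric}(\nabla f,Y)\notag\\
&\geq|\nabla^2f|^2/C-CL_n(x,Y,t).\label{bochner}
\end{align}
If $f$ solves $(HJ)$ and $\theta=\Delta f$, the left hand side equals
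$-\partial_t\theta-d\theta(Y)$. Since
$\theta^2+(\dv Y)^2\leq C(|\nabla^2f|^2+L_n)$, we obtain (\ref{curv}) for $K$
large, with $\mm=dx$ and $B(x,df,t)=\nabla f$. The conditions of size and
ellipticity are clear.
\qed

\subsection{A sub-solution with bounded Laplacian}
We keep one of the Lagrangians $L_n$, and a dual pair satisfying
(\ref{bounds}). Now $\mN=\Delta-K$, where $K$ is taken larger than the
constant in (\ref{bochner}). Set $Q_s=e^{s\mN}$.

For smooth $f$, consider $g=H(x,dQ_sf,t)$ as a function of $(x,s)$. By
(\ref{bochner}) and the identity $p\cdot\partial_pH-H=L_n$, we have
$\mN g-\partial_sg\geq0$. The maximum principle gives
$$H(x,dQ_sf,t)\leq Q_s[H(\cdot,df,t)],$$
and this extends to Lipschitz $f$ by approximation. The functions $u$ and
$\breve u$ are Lipschitz and solve $(HJ)$ almost everywhere. Their spatial
differentials are continuous in $t$ with values in $L^1$, by semi-concavity
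and semi-convexity. Hence $Q_su_t$ and $Q_s\breve u_t$ are $C^1$ in $(x,t,s)$
for $s>0$, and \emph{they are sub-solutions of $(HJ)$ for each $s>0$}. We
shall let $s$ depend on the point.

\begin{prop}\label{insertion}
There is a $C^1$ function $w$ on $M\times]0,T[$, smooth in $x$, such that
$$\breve u\leq w\leq u,\qquad\partial_tw+H(x,dw,t)\leq0 .$$
On $M\times[\epsilon,T-\epsilon]$, we have $|\mN w|\leq(T/\epsilon)^C$, and
$w$ has a modulus of continuity independent of $n$ and of the pair.
\end{prop}

\proof
Let $a(t)=a_0t^{-1}(T-t)^{-m}$ and $b(t)=a(T-t)$, where $m\geq1$ will be
fixed below. Put $e=u-\breve u>0$. By (\ref{bounds}), if $a_0$ is large in
terms of $m$, then $Q_1e_t<a+b$ and the measures
$$\nu=a/2-\mN u_t,\qquad\breve\nu=b/2+\mN\breve u_t$$
are non-negative. The functions
$$U=Q_su_t-as,\qquad V=Q_s\breve u_t+bs$$
satisfy $\partial_sU\leq-a/2$ and $\partial_sV\geq b/2$. They are thus equal
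for exactly one value $s=\sigma(x,t)$, which lies in $]0,1[$. Let $w(x,t)$ be
their common value. Then $\breve u\leq w\leq u$, and the regularity of $w$
follows from the implicit function theorem.

\emph{The Laplacian.}
Fix $(x,t)$. In this step the constants do not depend on $m$ or $a_0$. We
have $Q_se_t(x)\leq(a+b)s$ for all $s\geq\sigma$. By (E4),
$$|\nabla^jQ_se_t|(x)\leq C(a+b)\sigma^{1-j/2},\qquad
j\leq2,\quad s\in\{\sigma,2\sigma\}.$$
Since $\nu+\breve\nu=(a+b)/2-\mN e_t$, it follows that
$Q_{2\sigma}(\nu+\breve\nu)(x)\leq C(a+b)$. Now
$\partial_sU=-Q_s\nu+ae^{-Ks}/2-a$. Using (E4) again, we get at $s=\sigma$
\begin{equation}\label{Us}
|\partial_sU|+\sqrt\sigma\,|\nabla\partial_sU|+\sigma|\partial_s^2U|
\leq C_2(a+b),
\end{equation}
and the same holds for $V$. Differentiating the equation $U-V=0$ twice gives
$|\nabla\sigma|\leq C\sqrt\sigma$ and $|\Delta\sigma|\leq C$. As
$\mN U=\partial_sU+a+Kas$, each term of
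$$\mN w=\mN U+2\nabla\partial_sU\cdot\nabla\sigma
+\partial_s^2U\,|\nabla\sigma|^2+\partial_sU\,\Delta\sigma$$
is bounded by $C(a+b)$.

\emph{The inequation.}
Set $\alpha=-\partial_sU$ and $\beta=\partial_sV$ at $s=\sigma$. If $D$ is the
differential in $(x,t)$, then
$Dw=DU-\alpha D\sigma=DV+\beta D\sigma$. Therefore
$Dw=(\beta DU+\alpha DV)/(\alpha+\beta)$, and the convexity of $H$ gives
$$\partial_tw+H(x,dw,t)\leq-\sigma\,\frac{\beta a'-\alpha b'}{\alpha+\beta}.$$
For $t\leq T/2$, we have $a\leq b$, $a'\geq-a/t$ and $-b'\geq(m-1)b/t$. With
(\ref{Us}) and $\alpha\geq a/2$, this yields
$$\beta a'-\alpha b'\geq\frac{ab}t\Big(\frac{m-1}2-2C_2\Big),$$
which is non-negative for $m=4C_2+1$. The case $t\geq T/2$ is symmetric.

\emph{Equicontinuity.}
Let $t<t'$ be in $[\epsilon,T-\epsilon]$ and $s\in\,]0,1]$. By
(\ref{bounds}), $Q_su_t-ks$ lies below $u_t$, and its Lipschitz constant is
bounded in terms of $s$ and $\epsilon$. Since $L_n\geq|v|^2/K$, we get
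$$Q_su_t-ks-C_{s,\epsilon}(t'-t)\leq u_{t'}
\leq u_t+\int_t^{t'}L_n(\cdot,0,\tau)\,d\tau .$$
Also $\|Q_su_t-u_t\|_{L^1}\leq Cks$. So $t\mapsto u_t$ is equicontinuous with
values in $L^1$, and the same is true of $\breve u$. For fixed $s_0>0$, the
functions $\tilde w=\max_{s\in[s_0,1]}\min(U,V)$ are therefore equicontinuous.
Where $\sigma\geq s_0$ we have $w=\tilde w$. Elsewhere,
$$\tilde w=U_{|s=s_0}\leq w\leq V_{|s=s_0}\leq\tilde w+(a+b)s_0 .$$
As $s_0$ is arbitrary, the functions $w$ are equicontinuous.
\qed

\noindent\textsc{Proof of Theorem C. }
Let $w_n$ be the function associated with the pair $(\phi_0^n,\phi_1^n)$ of
section \ref{opt}. By Proposition \ref{insertion} and (E5), along a
subsequence, $w_n\to w$ and $dw_n\to dw$ locally uniformly on $M\times]0,T[$.
The vectorfields $X_n$ defined by $\partial_vL_n(x,X_n,t)=dw_n$ converge
locally uniformly to $X$. The stated bounds on $\Delta w$ and $X$ follow from
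(E5).

By the uniform convexity of $L_n\leq L$, each curve of finite action
satisfies
$$w_n(\gamma(t),t)-w_n(\gamma(s),s)
+c\int_s^t|\dot\gamma-X_n(\gamma,\tau)|^2d\tau\leq A_s^t(\gamma).$$
On the other hand, $w_n$ lies between the backward and the forward solution,
and $L_n\leq L$. As in (\ref{defect}), we get
$$w_n(\gamma(t),t)-w_n(\gamma(s),s)\geq A_s^t(\gamma)-\delta_n(\gamma).$$
In the limit, $w$ is a sub-solution. For $\gamma\in\mF$ there is equality,
and $\dot\gamma=X(\gamma,t)$.
\qed

\subsection{The modulus is optimal}
\begin{prop}\label{log}
On $\Tm^2$, there are a Lipschitz potential $W\geq0$ with $\Delta W$ bounded
from above, and a transport problem for $1+|v|^2/2+W$, such that no
continuous vectorfield tangent to the curves of $\mF$ has modulus
$o(r\log(1/r))$ at time $T/2$.
\end{prop}

\proof
We use the time interval $[-1/2,1/2]$. For $|x|<1/2$, set
$\rho=(|x|^2+t^2)^{1/2}$ and
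$$\varphi_1=(x_1^2-x_2^2)\log\rho,\qquad\varphi_2=t|x|^2/\rho,\qquad
\varphi_3=t|x|^2/\sqrt\rho .$$
A computation gives $\Delta\varphi_2=t/\rho+3(t/\rho)^5$, and
$$|\partial_t\Delta\varphi_1|\leq12\frac{|x|^2}{\rho^3},\qquad
\partial_t\Delta\varphi_2\geq\frac{|x|^2}{\rho^3},\qquad
\partial_t\Delta\varphi_3\geq\frac2{\sqrt\rho}-C\frac{|x|^2}{\rho^3}.$$
Let $\chi(x)$ be smooth, supported in $|x|<1/2$ and equal to $1$ near $0$.
For a large constant $a$, the $C^1$ function
$f=\chi(\varphi_1-a\varphi_2-\varphi_3)$ satisfies
$\partial_t\Delta f\leq-2/\sqrt\rho$ near the origin.

Let $W=\partial_tf+|\nabla f|^2/2$, plus a constant making it non-negative.
This function is Lipschitz, and smooth except at the origin. Near the origin,
$$\Delta W=\partial_t\Delta f+|\nabla^2f|^2+\nabla f\cdot\nabla\Delta f
\leq-2/\sqrt\rho+C(1+\log^2\rho).$$
So $\Delta W_t$ is bounded from above for $t\neq0$, and then for $t=0$ by
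uniform convergence.

Since $|\nabla^2f|\leq C(1+|\log|t||)$, the field $\nabla f$ generates a flow
of homeomorphisms. Up to a linear function of time, $f$ solves $(HJ)$. Hence
the flow lines, started from the Lebesgue measure, form an optimal path
measure. It is concentrated on $\mF$ and its marginals have full support, so
a continuous vectorfield tangent to $\mF$ equals $\nabla f$. At $t=0$ and
$x=(r,0)$, we have $\partial_{x_1}f=2r\log r+r$ for small $r>0$.
\qed

\subsection{The trace bound is necessary}
Let $\mC$ be a closed convex neighborhood of $0$ in the space of symmetric
matrices, such that $R'\leq R\in\mC$ implies $R'\in\mC$. Consider the
Lagrangians $1+|v|^2/2+W$ on $\Tm^d$, where $W\geq0$ is continuous and the
Hessians of its spatial mollifications take values in $\mC$.

\begin{prop}\label{nec}
If $\sup_{R\in\mC}\tr(SR)<\infty$ for some positive definite matrix $S$, then
Theorems A, B and C hold for all these Lagrangians. Otherwise, one of them
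has an interpolation such that $\mu_t$ is a Dirac mass for $t\leq T/2$ and
not for $t>T/2$.
\end{prop}

\proof
In the first case, we apply Proposition \ref{pot} with the flat metric whose
Laplacian is $\tr(S\nabla^2)$.

In the second case, the matrices $S$ for which the supremum is finite form a
convex cone of singular positive semi-definite matrices. The kernel of an
element of maximal rank is contained in the kernels of all the others. Let
$\xi$ be a unit vector in this kernel. Being an intersection of half-spaces,
$\mC$ is invariant under the addition of multiples of $\xi\otimes\xi$.

Let $\chi\geq0$ be a cut-off function equal to $1$ near $0$, and
$W=\lambda\chi(x)|\xi\cdot x|$. Its Hessian is a multiple of $\xi\otimes\xi$
plus a term of size $O(\lambda)$, so $W$ is allowed for small $\lambda>0$.
The curves
$$\gamma_\pm(t)=\pm\tfrac\lambda2\max(0,t-T/2)^2\,\xi$$
satisfy the Euler--Lagrange inclusion of
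$\int(|\dot\gamma|^2/2+\lambda|\xi\cdot\gamma|)\,dt$. This functional is
strictly convex for fixed endpoints in $\Rm^d$, so they are its only
minimizers. Its value on them is $O(\lambda^2)$, while leaving a fixed
neighborhood of $0$ costs a fixed amount of kinetic action. They are thus
minimizing on $\Tm^d$ for small $\lambda$. The measures
$\mu_t=(\delta_{\gamma_+(t)}+\delta_{\gamma_-(t)})/2$ form the required
interpolation.
\qed

\appendix
\section{Notations and classical estimates}
\begin{itemize}
\item We write $f_t=f(\cdot,t)$. The operators $d$, $\nabla$, $\Delta$ act on
the variable $x$. For objects defined on $TM$ or $T^*M$, the derivatives
$\partial_x$ at a point $x$ are computed in normal coordinates centered at
$x$, the fibers being identified by radial parallel transport.

\item The positive constants $C$ and $c$ may change from line to line. They
depend only on $K$ (or $K_0$), $T$ and the Riemannian manifold $M$. We always
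take $0<\epsilon\leq T/2$. In (E1) and (E2), $S$ is a measurable symmetric
field with eigenvalues in $[1/K,K]$.

\item[(E1)] \emph{Weak Harnack inequality} \cite[Theorem 8.18]{GT}.
Let $g\geq0$ be Lipschitz, with $\dv(S\,dg+Z)-Kg\leq k$ for a bounded
vectorfield $Z$ and a constant $k\geq0$. For each closed ball $D$ of radius
$r\leq\operatorname{diam}M$,
$$\frac1{\mm(D)}\int_Dg\,d\mm\leq C\big(\min_Dg+kr^2+r\|Z\|_\infty\big).$$
The case of large balls follows from the local statement by a chain of small
balls.

\item[(E2)] If $s>0$, $\psi$ is Lipschitz and
$\chi-s(\dv(S\,d\chi)-K\chi)=\psi$, then
$$\|\chi-\psi\|_\infty\leq C\sqrt s\,\mathrm{Lip}(\psi)+Ks\|\psi\|_\infty .$$
Indeed, $\chi=\int_0^\infty e^{-(1+Ks)\tau}P_{s\tau}\psi\,d\tau$, where $P$ is
the Markov semigroup of $\dv(S\,d\,\cdot)$. Aronson's Gaussian upper bound,
see \cite{SC}, gives $|P_\tau\psi-\psi|\leq C\sqrt\tau\,\mathrm{Lip}(\psi)$.

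\item[(E3)] For $s>0$ and Lipschitz $g$, the equation $w-s\mN w=g$ has a
unique solution, which is $C^2$. It minimizes a strictly convex functional on
$H^1$, and its regularity follows from the theories of De Giorgi and
Schauder \cite[Chapter 4]{LU}. This is the only use of the growth condition
on $\partial_xB$. The comparison principle for weak sub-solutions and
super-solutions follows from (\ref{lin}).

\item[(E4)] Let $Q_s=e^{s(\Delta-K)}$. For each non-negative measure $\nu$,
$$|\nabla^jQ_s\nu|\leq Cs^{-j/2}Q_{2s}\nu,\qquad0\leq j\leq2,\quad0<s\leq2 .$$
This follows from the heat kernel bound
$|\nabla^jp_s|\leq C(\dist/s+1/\sqrt s)^jp_s$ of \cite{Hs}, and from the
bounds $c\,e^{-\dist^2/3s}\leq s^{d/2}p_s\leq Ce^{-\dist^2/5s}$ of \cite{LY}.

\item[(E5)] If $|\Delta w-Kw|\leq1$, then $|w|+|dw|\leq C$ and $dw$ has
modulus of continuity $Cr\log(1/r)$ for small $r$. To see this, write
$w=\int_0^\infty Q_s(Kw-\Delta w)\,ds$, split the integral at $s=r^2$, and
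use (E4).
\end{itemize}

\end{document}
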